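\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CP}{\mathrm{CPo}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RL}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Kolmogorov's Uniform Limit Theorem in Total Variation\\
via Information Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be a sum of $n$ independent and identically distributed discrete random variables. By theorems of Kolmogorov and Arak, its distribution function is within $O(n^{-2/3})$ of an infinitely divisible one, uniformly in the law of the summands. In total variation no uniform approximation is possible. It is shown here that the obstruction is entropy: the law of $S_n$ is always within total variation distance $C(H(S_n)+\log n)(\log n/n)^{2/3}$ of a translated compound Poisson law, where $H$ is the Shannon entropy and $C$ is an absolute constant. No moment, symmetry or aperiodicity condition is needed. Neither the power of $n$ nor the power of $H(S_n)$ can be improved. In particular, for summands with values in $\{1,\ldots,k\}$, Kolmogorov's theorem holds in total variation up to the threshold $\log k=n^{2/3+o(1)}$, and fails beyond it. The proof rests on two information functionals that measure the sensitivity of a distribution to shifts.
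\end{abstract}

\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) with distribution $F$, and write $F^n$ for the distribution of $S_n=X_1+\cdots+X_n$. However it is normalized, $S_n$ need not have a nondegenerate limit. One can still ask whether $F^n$ is close to some infinitely divisible law, with an error that does not depend on $F$. This paper treats that question for discrete summands and the total variation distance. We begin with the two lines of work from which it arises.

\subsection{Uniform approximation of distribution functions}

Kolmogorov \cite{Kol56} proved that, for every $F$ on $\RL$, some infinitely divisible distribution function is uniformly within $Cn^{-1/5}$ of that of $S_n$. After improvements by several authors, Arak \cite{Ara81} obtained the rate $n^{-2/3}$, which is optimal. The theory is presented in \cite{AZ88}.

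For discrete variables the natural metric is total variation, and here much less is known. For each fixed discrete $F$, convergence to zero goes back to Prokhorov \cite{Pro55}. For binomial laws, Presman \cite{Pre83}, continuing work of Meshalkin \cite{Mes60}, found that the worst-case error is again of exact order $n^{-2/3}$. On the other hand, Zaitsev \cite{Zai91} constructed a law whose convolution powers all stay a fixed total variation distance away from the infinitely divisible laws. Some restriction on $F$ is therefore unavoidable.

\subsection{Compound Poisson approximation and information}

Total variation bounds for compound Poisson approximation are surveyed in \cite{CN22}. They typically require that the summands be rarely nonzero, or that they satisfy moment, aperiodicity or symmetry conditions.

An information-theoretic approach was developed by Barbour, Johnson, Kontoyiannis and Madiman \cite{BJKM}, building on \cite{JM87,KHJ05}. They introduce discrete analogs of the Fisher information, prove that these are subadditive, and show that they control total variation. For i.i.d.\ summands that are nonzero with probability $p$, their relative entropy bound gives an error of at most $p/\sqrt{2(1-p)}$. This does not decrease with $n$.

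\subsection{Uniform approximation in total variation}

We work on an arbitrary countable abelian group $G$; the main case is $G=\ZZ$. For a finite nonnegative measure $\sigma$ on $G$, let $\CP(\sigma)$ be the law of the sum of the points of a Poisson process with intensity $\sigma$. A translate of such a law is called {\em translated compound Poisson}. It is infinitely divisible. Define,
$$\psi_n(F):=\inf\{\dtv(F^n,\Theta):\Theta\mbox{ is translated compound Poisson}\}.$$
Write $H(P)=-\sum_xP(x)\log P(x)$ for the entropy. [Logarithms are natural, and $C,c$ denote positive absolute constants whose values may change from line to line.]

\begin{thm}\label{thm:1}
For every distribution $F$ on $G$ and every $n\geq2$,
$$\psi_n(F)\leq C\,\big[H(F^n)+\log n\big]\Big(\frac{\log n}{n}\Big)^{2/3}.$$
More generally, if $F=(1-p)F_0+pF_1$ for distributions $F_0,F_1$ and $0\leq p\leq 1$, then,
\begin{equation}\label{eq:main}
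\psi_n(F)\leq Cp+C\,\big[H(F_0^n)+\log n\big]\Big(\frac{\log n}{n}\Big)^{2/3}.
\end{equation}
\end{thm}

The entropy of a sum is usually far smaller than the number of values that the summands can take, so the bound applies very widely.

\begin{cor}\label{cor:1}
Let $X\sim F$ be integer-valued and $n\geq2$.
\begin{enumerate}
\item[(i)] For every integer $k\geq1$,
$\psi_n(F)\leq C\Pr\{|X|>k\}+C\log(nk)(\log n/n)^{2/3}$.
\item[(ii)] If $E|X|^\gamma\leq M$ for some $\gamma>0$, then $\psi_n(F)\leq C_{\gamma,M}\,n^{-2/3}(\log n)^{5/3}$, where $C_{\gamma,M}$ depends only on $\gamma$ and $M$.
\item[(iii)] $\psi_n(F)\leq C(1+H(F))/\log n$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), let $F_0$ be $F$ conditioned on $[-k,k]$, so that $H(F_0^n)\leq\log(2nk+1)$. For (ii), take $k=\lceil(Mn)^{1/\gamma}\rceil$ in (i). For (iii), the atoms of mass below $n^{-1/2}$ have total mass at most $2H(F)/\log n$. Conditioning on the other atoms gives $H(F_0^n)\leq\sqrt n\log(n+1)$.
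\end{proof}

By Presman's result, the exponent $2/3$ in Theorem~\ref{thm:1} cannot be increased, even for two-point laws. The second main result shows that the power of the entropy cannot be decreased. Once $H(F^n)$ is of order $n^{2/3}\log n$, every infinitely divisible approximation may fail.

\begin{thm}\label{thm:2}
For all large $n$ there is a distribution $F$, uniform on at most $Cn^{2/3}$ points of $\{1,\ldots,k\}$ with $\log k\leq Cn^{2/3}\log n$, such that $\dtv(F^n,D)\geq c$ for every infinitely divisible law $D$ on $\RL$.
\end{thm}

Together, the two theorems locate the threshold for uniform approximation.

\begin{cor}\label{cor:2}
The supremum of $\psi_n(F)$ over all $F$ on $\{1,\ldots,k_n\}$ tends to zero if $\log k_n=o((n/\log n)^{2/3})$. It is bounded away from zero if $\log k_n\geq Cn^{2/3}\log n$. If $k_n\geq2$ and $\log k_n=n^{o(1)}$, it equals $n^{-2/3+o(1)}$.
\end{cor}

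The proof of Theorem~\ref{thm:1} has three main steps.
\begin{enumerate}
\item[(A)] Deleting a set of probability about $H(F^n)/t$ from $F$ leaves a law whose $2t$-fold convolution is insensitive to a shift by any difference of two of its atoms.
\item[(B)] By subadditivity, higher convolution powers then behave like smooth densities, with the entropy in the role of the dimension.
\item[(C)] This allows three cumulants to be matched by a compound Poisson law. The mean need not be an element of $G$. It is rounded to one, and the rounding error is absorbed into the jump intensity.
\end{enumerate}
Several ideas are borrowed. Splitting off a rare part of $F$, and matching cumulants with the help of an integer shift, are classical in this problem \cite{Mes60,Ara81,Pre83,AZ88}. The control of shifts by entropy increments comes from random walks on groups \cite{KV83,BDKY}. The projection of score functions in (B) follows \cite{JM87,BJKM}, and is combined with Mineka's coupling \cite{Min73}.

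Section~\ref{sec:prelim} fixes notation and records some standard facts. Section~\ref{sec:info} defines the information functionals and carries out step (A), and Section~\ref{sec:sub} carries out step (B). Section~\ref{sec:tv} contains step (C) and the proof of Theorem~\ref{thm:1}. Theorem~\ref{thm:2} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:comp} compares the results with earlier bounds.

\section{Shifts, compounding and Poisson approximation}\label{sec:prelim}

Products and powers of finite signed measures are convolutions, with unit $1=\delta_0$. We write $\|A\|=\sum_x|A(x)|$, so that $\dtv(P,Q)=\frac12\|P-Q\|$ and $\CP(\sigma)=\exp(\sigma-\|\sigma\|)$. Let $\Delta_x=\delta_x-1$. The image of $A$ under $x\mapsto jx$ is $A^{(j)}$, and $\check A=A^{(-1)}$. A measure acts on bounded functions by,
$$Af(z)=\sum_xA(x)f(z+x),$$
so that $\|A\|=\sup_{|f|\leq1}|Af(0)|$. The measure with density $\rho$ relative to $\mu$ is $\rho\cdot\mu$, and $\mu[f]=\int f\,d\mu$.

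A distribution {\em contains} $\mu$ if it equals $\mu\mu'$ for a distribution $\mu'$. It contains $\mu$ {\em up to $\zeta$} if it is a mixture in which a law containing $\mu$ has weight at least $1-\zeta$. The Chernoff bounds give the following, for any distributions $U,V,V'$.
\begin{equation}\label{eq:contain}
\begin{array}{l}
\mbox{If $\sigma\geq\lambda VV'$, then $\CP(\sigma)$ contains $V^{\lfloor\lambda/2\rfloor}$ up to $e^{-\lambda/8}$.}\\[2pt]
\mbox{If $V\geq\frac34U$, then $V^M$ contains $U^{\lfloor M/2\rfloor}$ up to $e^{-M/8}$.}
\end{array}
\end{equation}

Next, let $W\sim\CP(\sigma)$, with $\sigma$ finitely supported. For a bounded function $\Psi$, put $\Psi_r(y_1,\ldots,y_r)=E[\Delta_{y_1}\cdots\Delta_{y_r}\Psi(W)]$. The Poisson covariance identity \cite{LP11} states that, for bounded $\Phi,\Psi$,
\begin{equation}\label{eq:fock}
\Cov(\Phi(W),\Psi(W))=\sum_{r\geq1}\frac1{r!}\int\Phi_r\Psi_r\,d\sigma^{\otimes r}.
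\end{equation}
Applying it to $\Delta_{y_1}\cdots\Delta_{y_{r_0}}\Psi$ and integrating gives,
\begin{equation}\label{eq:poinc}
\sum_{r\geq r_0}\frac1{r!}\int\Psi_r^2\,d\sigma^{\otimes r}
\leq\int E\big[(\Delta_{y_1}\cdots\Delta_{y_{r_0}}\Psi(W))^2\big]\,d\sigma^{\otimes r_0}.
\end{equation}
The case $r_0=1$ is the Poincar\'e inequality.

\begin{lem}\label{lem:bin}
Let $0<q\leq1/2$.
\begin{enumerate}
\item[(i)] With $s=\lfloor nq^2\rfloor$,
$\;\|\Bin(n,q)-\delta_s\Po(nq-s)\|\leq C(1+\sqrt{nq^3})/(nq)$.
\item[(ii)] For $s\geq1$ and $M\geq2$,
$\;\|(\Bin(s,q)-\Po(sq))\Bin(M,q)\|\leq Csq/M$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the translated Poisson bound for Bernoulli sums; see \cite{BC02} and \cite[Example~3.3]{Rol07}. For (ii), note that,
$$\Bin(1,q)-\Po(q)=-q^2\Delta_1^2\int_0^1(1-u)\Po(uq)\,du.$$
By telescoping, the norm is at most $sq^2\|\Delta_1\Bin(\lfloor M/2\rfloor,q)\|^2$. Finally, $\|\Delta_1\Bin(j,q)\|$ is twice the largest binomial probability, which is at most $C/\sqrt{jq}$.
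\end{proof}

\section{Information functionals}\label{sec:info}

The first functional is the squared Hellinger distance between a distribution and its shift. The second is a derivative of the entropy.

\begin{defn}
The {\em shift information} of a distribution $\mu$ in the direction $y$ is,
$$I_\mu(y):=\sum_z\Big(\sqrt{\mu(z-y)}-\sqrt{\mu(z)}\Big)^2.$$
For a finite nonnegative measure $\sigma$, let $\Pi_\sigma$ be the joint law, on $G\times\ZZ$, of the sum and the number of the points of a Poisson process with intensity $\sigma$. Put $\HH(\sigma):=H(\Pi_\sigma)$. The {\em Poisson information} of $\sigma$ at $x$ is the relative entropy,
$$J_\sigma(x):=D(\delta_{(x,1)}\Pi_\sigma\,\|\,\Pi_\sigma).$$
\end{defn}

By data processing, $I_{\mu\mu'}\leq I_\mu$ and $J_{\sigma+\sigma'}\leq J_\sigma$. Convolution does not decrease entropy, so $\HH$ is increasing in $\sigma$. Also $H(F_0^j)\leq\lceil j/n\rceil H(F_0^n)$ and $H(\Po(n))\leq\log(e(n+1))$, whence,
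\begin{equation}\label{eq:Hbound}
\HH(nF_0)\leq2H(F_0^n)+\log(e(n+1)).
\end{equation}

\begin{lem}\label{lem:debruijn}
If $0\leq\sigma'\leq\sigma$ and $\sigma$ has finite support, then,
$$\HH(\sigma)-\HH(\sigma')\geq\int J_\sigma\,d(\sigma-\sigma').$$
\end{lem}

\begin{proof}
Let $\sigma_\tau=\sigma'+\tau(\sigma-\sigma')$. The derivative of $\Pi_{\sigma_\tau}$ is $\int\Delta_{(x,1)}\Pi_{\sigma_\tau}\,(\sigma-\sigma')(dx)$. Hence, for $0<\tau\leq1$,
$$\frac{d}{d\tau}\HH(\sigma_\tau)=\int J_{\sigma_\tau}\,d(\sigma-\sigma')\geq\int J_\sigma\,d(\sigma-\sigma').$$
Termwise differentiation is legitimate, because the count has Poisson tails and the nonzero probabilities with count $j$ are at least $e^{-O(1+j\log j)}$, locally uniformly in $\tau$. Integrate over $[\tau,1]$, use $\HH(\sigma_\tau)\geq\HH(\sigma')$, and let $\tau\to0$.
\end{proof}

For a distribution $U$ with finite support $S$, we always write $\nu=U\check U$. This is the law of $X-X'$ for independent $X,X'\sim U$, and its support is $S-S$.

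\begin{defn}
Let $t$ be an integer and $1\leq h\leq t$. A finitely supported distribution $U$ is {\em $(t,h)$-regular} if the functional $I:=I_{U^{2t}}$ satisfies,
$$I(y)\leq\tfrac14\quad\mbox{for all }y\in S-S,\qquad\quad\int I\,d\nu\leq16h/t.$$
\end{defn}

\begin{prop}\label{prop:core}
Let $\sigma$ be finitely supported, with $\frac12+32h/t\leq\|\sigma\|\leq1$ and $\HH(t\sigma)\leq h$, where $h\geq1$ and $t$ is an integer. Then there is a set $S$ with $\sigma(S^c)\leq32h/t$ such that $U=\sigma|_S/\sigma(S)$ is $(t,h)$-regular.
\end{prop}

\begin{proof}
Among the subsets of the support of $\sigma$, let $S$ minimize,
$$\HH(t\sigma|_S)+t\sigma(S^c)/32.$$
Comparison with the whole support gives $\sigma(S^c)\leq32h/t$, so $\sigma(S)\geq1/2$. Write $J=J_{t\sigma|_S}$. Comparison with $S\setminus\{x\}$, together with Lemma~\ref{lem:debruijn}, gives $J(x)\leq1/32$ for $x\in S$. The same lemma with $\sigma'=0$ gives $\int J\,dU\leq2h/t$.

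Let $\Pi=\Pi_{t\sigma|_S}$ and $N\sim\Po(t\sigma(S))$. The squared Hellinger distance between $\delta_{(x,1)}\Pi$ and $\delta_{(x',1)}\Pi$ equals $E[I_{U^N}(x-x')]$. This is at least $\frac12I(x-x')$, because $\Pr\{N\leq2t\}\geq1/2$. It is at most $2J(x)+2J(x')$, because relative entropy dominates the squared Hellinger distance. Thus $I(x-x')\leq4J(x)+4J(x')$, and both conditions follow.
\end{proof}

\section{Subadditivity}\label{sec:sub}

\subsection{Scores of convolution powers}

The score $\Delta_y\mu/\mu$ may be infinite even when $I_\mu(y)$ is small. The next lemma shows that, apart from an exponentially small error, a convolution power has a bounded score whose variance decays in the usual way.

\begin{lem}\label{lem:score}
If $I_\mu(y)\leq1/4$ and $M\geq1$, there is a function $\rho$ with $|\rho|\leq M$, $\mu^M[\rho]=0$,
$$\mu^M[\rho^2]\leq CI_\mu(y)/M,\qquad\mbox{and}\qquad\|\Delta_y\mu^M-\rho\cdot\mu^M\|\leq2^{1-M/2}.$$
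\end{lem}

\begin{proof}
Let $\mu_1=\min(\mu,\delta_{-y}\mu)$ and $\mu_2=\mu-\mu_1=\theta\cdot\mu$. Then $0\leq\theta\leq1$, and $\mu[\theta^2]\leq\|\mu_2\|\leq I_\mu(y)^{1/2}\leq1/2$. Moreover,
$$\Delta_y\mu_1=(\mu-\delta_{-y}\mu)_+-(\mu-\delta_y\mu)_+=v\cdot\mu,$$
where $|v|\leq1$ and $\mu[v]=0$. Since $(a-b)_+^2\leq4a(\sqrt a-\sqrt b)^2$, we have $\mu[v^2]\leq8I_\mu(y)$.

For each $i\leq M':=\lceil M/2\rceil$,
$$\mu^M=\sum_{j=i}^M\mu^{i-1}\mu_2^{j-i}\mu_1\mu^{M-j}+\mu^{i-1}\mu_2^{M-i+1}.$$
Multiply by $\Delta_y$ and average over $i$. The last term contributes at most $2^{1-M/2}$ in norm. The other terms add up to $\rho\cdot\mu^M$, where, for i.i.d.\ $Z_j\sim\mu$,
$$\rho(z)=E\bigg[\frac1{M'}\sum_{j=1}^Mv(Z_j)\sum_{i\leq\min(j,M')}\theta(Z_i)\cdots\theta(Z_{j-1})\;\bigg|\;\sum_{j=1}^MZ_j=z\bigg].$$
The terms of the outer sum are martingale differences, and the inner sum has $L^2$ norm at most $\sum_{l\geq0}2^{-l/2}$. Conditional Jensen's inequality completes the proof.
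\end{proof}

\subsection{Higher differences}

From now until the end of Section~\ref{sec:tv}, $n$ is assumed large. A Laurent polynomial $B$ in $r$ variables {\em has order $l$} if it vanishes to order at least $l$ at $(1,\ldots,1)$. We write $B(y)$ for $B(\delta_{y_1},\ldots,\delta_{y_r})$.

\begin{lem}\label{lem:smooth}
Let $U$ be $(t,h)$-regular, let $n^{1/5}t\leq N\leq n$, and put $\eps=\sqrt{t/N}$. Let $B$ have order $l$.
\begin{enumerate}
\item[(i)] If $y_1,\ldots,y_r\in S-S$, then $\|B(y)U^N\|\leq C\eps^l$.
\item[(ii)] If $l\geq2$ and each of $Y_1,\ldots,Y_r$ has law $\nu$, with any joint law, then,
$$\|E[B(Y)]\,U^N\|\leq C\eps^{l-2}\sqrt h/N.$$
\item[(iii)] For $j,r\geq1$, $|f|\leq1$ and $z\in G$,
$$\int\big(\Delta_{jy_1}\cdots\Delta_{jy_r}U^Nf(z)\big)^2\,d\nu^{\otimes r}\leq CN^{-r}.$$
\end{enumerate}
Here $C$, and the required size of $n$, may depend on $B$, $j$ and $r$.
\end{lem}

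Only a fixed finite list of $B,j,r$ is used below, so these constants are absolute.

\begin{proof}
Let $P=U^{N_1}$ with $N_1=\lfloor N/L\rfloor$, where $L$ is a large constant depending on $B,j,r$. Then $U^N$ contains $P^L$. Let $\xi$ stand for terms that are smaller than every power of $n$. For $y\in S-S$ and $|f|\leq C$, we claim that, pointwise,
\begin{align}
(\Delta_yPf)^2&\leq C\eps^2I(y)\,P(f^2)+\xi,\label{eq:a}\\
(\delta_yPf)^2&\leq C\,P(f^2)+\xi,\label{eq:b}\\
\int(\Delta_yP^2f)^2\,\nu(dy)&\leq CN^{-1}P^2(f^2)+\xi.\label{eq:c}
\end{align}
The first follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:score}, with $\mu=U^{2t}$ and $M=\lfloor N_1/(2t)\rfloor\geq cn^{1/5}$. The second follows from the first.

For the third, let $X,X',X''\sim U$ be independent and put $\phi=(\delta_X-\delta_{X'})U^{N_1-1}f$. The centered projections of $f(z+X_1+\cdots+X_{N_1})$ on the individual $X_i\sim U$ are orthogonal. Bessel's inequality therefore gives $E\phi^2\leq2N_1^{-1}P(f^2)$. Also,
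$$\Delta_{X-X'}P^2f=E[\delta_{X''-X'}P\phi\mid X,X'],$$
and (\ref{eq:c}) follows from (\ref{eq:b}).

Now $B(y)$ is a fixed linear combination of terms of the form $\Delta_{y_{i_1}}\cdots\Delta_{y_{i_l}}$ times a product of shifts $\delta_{\pm y_i}$. Part (i) follows, since $\|\Delta_yP\|\leq C\eps$ by (\ref{eq:a}).

For (ii), attach $P^2$ to the first difference in such a term, and one copy of $P$ to each other factor. Apply the result to a function $f$ with $|f|\leq1$. By (\ref{eq:a}) and (\ref{eq:b}), its square is at most,
$$C\eps^{2l-2}\,I(Y_{i_2})\;P^{L'}\big((\Delta_{Y_{i_1}}P^2f)^2\big)+\xi,$$
for a fixed $L'$. Take square roots and expectations. By Cauchy--Schwarz, regularity and (\ref{eq:c}), this gives $C\eps^{l-1}(h/t)^{1/2}N^{-1/2}=C\eps^{l-2}\sqrt h/N$.

For (iii), write $\Delta_{jy}=(1+\delta_y+\cdots+\delta_y^{j-1})\Delta_y$. Then (\ref{eq:b}) and (\ref{eq:c}) give,
$$\int(\Delta_{jy}P^{j+1}f)^2\,\nu(dy)\leq CN^{-1}P^{j+1}(f^2)+\xi.$$
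Apply this once for each of $y_1,\ldots,y_r$.
\end{proof}

\section{Entropy dominates total variation}\label{sec:tv}

In Sections~\ref{ss:log} and~\ref{ss:reg}, $U$ is $(t,h)$-regular and $X,X',X_1,\ldots$ are i.i.d.\ with law $U$.

\subsection{The logarithm of a shift}\label{ss:log}

In this subsection $0\in S$, so that $S\subset S-S$, and $N,\eps$ are as in Lemma~\ref{lem:smooth}. Fix $K=250$, so that $\eps^{K+1}\leq n^{-25}$. Define the truncated logarithms,
$$\ell_y:=\sum_{i=1}^K\frac{(-1)^{i+1}}{i}\Delta_y^i=\sum_{j=1}^Kc_j\Delta_{jy},
\qquad\ell_U:=\sum_{i=1}^K\frac{(-1)^{i+1}}{i}(U-1)^i.$$
The $c_j$ are absolute constants. Substituting $e^u$ for $\delta_y$ turns $\ell_y$ into $u+O(u^{K+1})$, so,
\begin{equation}\label{eq:cj}
\sum_jc_jj^r=0,\qquad2\leq r\leq K.
\end{equation}
Finally, put,
$$\beta:=\sum_{j=1}^K\nu^{(j)},\qquad t':=120\,t\log n,\qquad\Gamma(f):=\int f(y)\,\ell_y\,\nu(dy).$$

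The measure $\Gamma(f)$ represents a drift, and it can be realized by changing a jump intensity by at most $C\|f\|_\infty\beta$. The next lemma expresses the deviation of a single atom from the mean in this form.

\begin{lem}\label{lem:lin}
There is a function $w$ on $S\times(S-S)$ such that $|w|\leq Ct$, $E[w(X,y)]=0$ and $E[w(X,y)^2]\leq Ct$ for all $y$, and such that, for all $x\in S$,
$$\big\|\big(\ell_x-E\ell_X-\Gamma(w(x,\cdot))\big)\,\CP(t'\beta)\,U^N\big\|\leq Cn^{-3}.$$
\end{lem}

\begin{proof}
Let $W\sim\pi:=\CP(t'\nu)$ and $M=\lfloor t'/(4t)\rfloor$. By (\ref{eq:contain}), $\pi$ contains $(U^{2t})^M$ up to $n^{-15}$. Apply Lemma~\ref{lem:score} to this factor and take conditional expectations given $W$. For each $y\in S-S$ this gives a function $\rho_y$ with,
\begin{equation}\label{eq:rho}
|\rho_y|\leq M,\quad\pi[\rho_y]=0,\quad\pi[\rho_y^2]\leq C/M,\quad\|\Delta_y\pi-\rho_y\cdot\pi\|\leq Cn^{-10}.
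\end{equation}
Define $\kappa(y',y):=t'\pi[\rho_{y'}\rho_y]$. This is symmetric, $|\kappa|\leq Ct'/M\leq Ct$, and,
\begin{equation}\label{eq:kappa}
\kappa(y',y)=t'E[\Delta_{y'}\rho_y(W)]+O(n^{-8}).
\end{equation}
The first term in the expansion (\ref{eq:fock}) of $\Var(\rho_y(W))$ then gives $\int\kappa(y',y)^2\,\nu(dy')\leq Ct$.

We show that, for $y'\in S-S$,
\begin{equation}\label{eq:repro}
\big\|\big(\ell_{y'}-\Gamma(\kappa(y',\cdot))\big)\,\CP(t'\beta)\,U^N\big\|\leq Cn^{-3}.
\end{equation}
Note that $\CP(t'\beta)=\prod_{j\leq K}\pi^{(j)}$. Given $|f|\leq1$, let,
$$g=U^N\CP(t'\beta)f,\qquad g_j=U^N\Big(\prod_{i\neq j}\pi^{(i)}\Big)f,\qquad\Psi(z)=\sum_{j=1}^Kc_j\,g_j(jz).$$
Since $jW\sim\pi^{(j)}$, the coefficients of $\Psi$ in (\ref{eq:fock}) are,
$$\Psi_r(y_1,\ldots,y_r)=\sum_jc_j\,\Delta_{jy_1}\cdots\Delta_{jy_r}g(0).$$
In particular $\Psi_1(y)=\ell_yg(0)$.

For $r\geq2$, the polynomial $\sum_jc_j\prod_{i\leq r}(z_i^j-1)$ has order $K+1$; this follows from (\ref{eq:cj}) on substituting $z_i=e^{u_i}$. So $|\Psi_r|\leq Cn^{-25}$ for $2\leq r<40$, by Lemma~\ref{lem:smooth}(i). For $r\geq40$ we use (\ref{eq:poinc}) and Lemma~\ref{lem:smooth}(iii). As $t'/N\leq n^{-1/6}$,
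$$\sum_{r\geq2}\frac{t'^{\,r}}{r!}\int\Psi_r^2\,d\nu^{\otimes r}\leq Cn^{39}n^{-50}+C(t'/N)^{40}\leq Cn^{-6}.$$
Thus $\Psi(W)$ is almost a linear function of the underlying Poisson process. By (\ref{eq:rho}), then (\ref{eq:fock}) with Cauchy--Schwarz, and then (\ref{eq:kappa}),
\begin{align*}
\Psi_1(y')&=\Cov(\rho_{y'}(W),\Psi(W))+O(n^{-10})\\
&=t'\int E[\Delta_y\rho_{y'}(W)]\,\Psi_1(y)\,\nu(dy)+O(n^{-3})\\
&=\int\kappa(y',y)\,\Psi_1(y)\,\nu(dy)+O(n^{-3}).
\end{align*}
Taking the supremum over $f$ proves (\ref{eq:repro}).

Now let $w(x,y)=E\kappa(x-X',y)-E\kappa(X-X',y)$. The bounds on $w$ follow from those on $\kappa$ and Jensen's inequality. The Laurent polynomial $\ell_{x-x'}-\ell_x+\ell_{x'}$ in $\delta_x,\delta_{x'}$ has order $K+1$. So the last assertion follows from (\ref{eq:repro}) and Lemma~\ref{lem:smooth}(i).
\end{proof}

The second and third cumulants are matched as follows. Let $\alpha=(4\sum_{j\leq K}j^2)^{-1}$, and put,
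$$\sigma_*:=\tfrac1{24}\,\mathrm{Law}(3X_1-X_2-X_3-X_4)+\alpha\beta,\qquad\Lambda:=\sigma_*-\|\sigma_*\|.$$

\begin{lem}\label{lem:cum}
$\|(\Lambda+E\ell_X-\ell_U)U^N\|\leq Ct\sqrt h/N^2$.
\end{lem}

\begin{proof}
Each of the three measures has the form $E[B(X_1,\ldots,X_r)]$, with $B$ a Laurent polynomial not depending on $U$. By Lemma~\ref{lem:smooth}(i), polynomials of order $K+1$ contribute only $O(n^{-25})$. Modulo these, we may replace each $\delta_{X_i}$ by $\exp(\ell_{X_i})$, expand, and drop terms of degree greater than $K$. The result is the same polynomial in the moments $E\ell_X^j$ as would be obtained for i.i.d.\ real variables $u_i$ in place of the $\ell_{X_i}$.

In this calculus $\ell_U-E\ell_X$ becomes $\sum_{j=2}^K\gamma_j/j!$, where $\gamma_j$ is the $j$th cumulant. The measure $\Lambda$ becomes $\sum_{j=1}^Km_j/j!$, where,
$$m_j=\tfrac1{24}E(3u_1-u_2-u_3-u_4)^j+\alpha\sum_{i\leq K}i^jE(u_1-u_2)^j.$$
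Here $m_1=0$, $m_2=\frac{12}{24}\gamma_2+\frac12\gamma_2=\gamma_2$ and $m_3=\frac{27-3}{24}\gamma_3=\gamma_3$. The difference is therefore a linear combination of products of central moments, each product having total degree between $4$ and $K$.

The $j$th central moment is $E\prod_{i=1}^j(u_0-u_i)$, and $\ell_{X_0}-\ell_{X_i}$ may be replaced by $\ell_{X_0-X_i}$. Hence the difference has the form $E[B(Y)]$, where $B$ has order $4$ and each $Y_i$ has law $\nu$. Apply Lemma~\ref{lem:smooth}(ii).
\end{proof}

\subsection{Regular distributions}\label{ss:reg}

\begin{prop}\label{prop:reg}
There is an absolute constant $C_1$ with the following property. Let $s\geq C_1t\log n$ and $N\geq0$ be integers such that $T:=s+N$ lies in $[n^{1/4}t,n]$. Then there is a law $\Theta=\delta_a\CP(\sigma)$ with $\sigma\geq\alpha s\nu/4$ and,
$$\|(U^s-\Theta)U^N\|\leq C\bigg\{\frac{st\sqrt h}{T^2}+\Big(\frac{t\sqrt h\log n}{T}\Big)^2\bigg\}.$$
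\end{prop}

\begin{proof}
Translating $U$, we may assume $0\in S$. Let $N'=\lfloor\alpha T/8\rfloor$; the preceding lemmas are applied with $N'$ in place of $N$. The idea is to replace the $s$ summands, one at a time, by fixed atoms and compound Poisson increments.

\smallskip\noindent{\em Step 1: Choice of the atoms.}
Let $f_j(y)=\sum_{i\leq j}w(X_i,y)$, let $c_*=\max_i|c_i|$, and let,
$$u_j=\alpha j/(2c_*)+C_2t\log n.$$
By Bernstein's inequality, if $C_2$ is large enough, then for every $y$ and $j\leq s$,
$$\Pr\{|f_j(y)|>u_j\}\leq2\exp\Big(-\frac{u_j^2}{Ct(j+u_j)}\Big)\leq2n^{-10}.$$
Let $\tilde f_j$ be $f_j$ truncated to $[-u_j,u_j]$. As $|f_j|\leq Cn^2$, we can fix values $x_1,\ldots,x_s$ of the $X_i$ for which,
\begin{equation}\label{eq:trunc}
\sum_{j\leq s}\int|f_j-\tilde f_j|\,d\nu\leq Cn^{-7}.
\end{equation}
Define the signed measures,
$$\sigma_j:=j\sigma_*-\sum_{i=1}^Kc_i(\tilde f_j\cdot\nu)^{(i)}\;\geq\;(\alpha j/2-c_*C_2t\log n)\,\beta.$$
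If $C_1$ is large enough, then $\sigma_s\geq\alpha s\beta/4$, and we take $\Theta=\delta_{x_1+\cdots+x_s}\CP(\sigma_s)$.

\smallskip\noindent{\em Step 2: Interpolation.}
For small $j$ the measure $\sigma_j$ need not be nonnegative, so we add the intensity $b\beta$, where $b=c_*C_2t\log n+t'$. Then $\sigma_j+b\beta\geq(\alpha j/2+t')\beta$ for all $j$. Consider the distributions,
$$\mu_j=\delta_{x_1+\cdots+x_j}\,U^{s-j+N}\,\CP(\sigma_j+b\beta),\qquad0\leq j\leq s.$$
With $R=\CP(b\beta)$, we have $\mu_0=U^{s+N}R$ and $\mu_s=\Theta U^NR$.

Fix $j<s$ and write $x=x_{j+1}$. For $0\leq\tau\leq1$, let,
\begin{align*}
Q_\tau&=U^{s-j-1+N}\,\CP\big((1-\tau)\sigma_j+\tau\sigma_{j+1}+b\beta\big),\\
A_\tau&=\sum_{i+l\leq K}\binom{\tau}{i}\binom{1-\tau}{l}\Delta_x^i(U-1)^l.
\end{align*}
Then $A_0=U$, $A_1=\delta_x$ and $\|A_\tau\|\leq C$, and $\|\mu_{j+1}-\mu_j\|=\|A_1Q_1-A_0Q_0\|$.

The distribution $Q_\tau$ contains $\CP(t'\beta)U^{N'}$ up to $e^{-cT}$. Indeed, if $j<T/2$ the explicit power of $U$ suffices, and otherwise (\ref{eq:contain}) applies.

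The measure $A_\tau$ is the Taylor polynomial of the formal expression $\delta_x^\tau U^{1-\tau}$. So $A_\tau'-(\ell_x-\ell_U)A_\tau$ is a polynomial in $\Delta_x$ and $U-1=E\Delta_X$, with bounded degree and coefficients, all of whose terms have degree greater than $K$. Also $Q_\tau'=(\Lambda-\Gamma(\tilde f_{j+1}-\tilde f_j))Q_\tau$. By Lemma~\ref{lem:smooth}(i) and (\ref{eq:trunc}),
$$\frac{d}{d\tau}(A_\tau Q_\tau)=\Big\{\big[\ell_x-E\ell_X-\Gamma(w(x,\cdot))\big]+\big[\Lambda+E\ell_X-\ell_U\big]\Big\}A_\tau Q_\tau+O(n^{-7}),$$
in norm. The measure in braces has norm at most $Cn$, so the exceptional weight $e^{-cT}$ is negligible. Lemmas~\ref{lem:lin} and~\ref{lem:cum} now bound the derivative by $Cn^{-3}+Ct\sqrt h/T^2$. Integrating over $\tau$ and summing over $j$,
\begin{equation}\label{eq:withR}
\|(U^s-\Theta)U^NR\|\leq Cst\sqrt h/T^2+Cn^{-2}.
\end{equation}

\smallskip\noindent{\em Step 3: Removal of $R$.}
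Since $\nu$ is symmetric, $\beta-K=\frac12\sum_{j\leq K}E[\delta_{jY}+\delta_{-jY}-2]$ with $Y\sim\nu$, and this polynomial has order $2$. Also $R-1=b(\beta-K)\int_0^1\CP(\tau b\beta)\,d\tau$. Lemma~\ref{lem:smooth}(ii) gives,
$$\|(1-R)^2U^{N'}\|\leq\|(1-R)U^{\lfloor N'/2\rfloor}\|^2\leq C(b\sqrt h/T)^2.$$
Both $U^{s+N}$ and $\Theta U^N$ contain $U^{N'}$, the latter up to $e^{-\alpha s/32}$, which is at most $n^{-2}$ if $C_1$ is large. Multiply $(U^s-\Theta)U^N$ by the identity $1=R(2-R)+(1-R)^2$, and use (\ref{eq:withR}) and $\|2-R\|\leq3$. As $b\leq Ct\log n$, the result follows; the terms $n^{-2}$ are absorbed by the second term of the bound.
\end{proof}

When a rare part of $F$ is split off, the number of remaining summands is random. The next statement allows for this.

\begin{cor}\label{cor:rand}
Let $r\geq3C_1t\log n$ and $N\geq0$ be integers with $T:=r+N\in[3n^{1/4}t,n]$, and let $0<m\leq\alpha r/12$. There is a translated compound Poisson law $\Theta$ such that,
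$$\sum_{i\leq2m}\Po(m)(i)\,\|(U^{r-i}-\Theta\check U^i)U^N\|\leq C\bigg\{\frac{rt\sqrt h}{T^2}+\Big(\frac{t\sqrt h\log n}{T}\Big)^2+\frac{\sqrt{mh}}{T}\bigg\}.$$
\end{cor}

\begin{proof}
Let $r_1=\lfloor r/2\rfloor$ and $r_2=r-r_1$. Let $\Theta'$ and $\Theta''$ be given by Proposition~\ref{prop:reg} for $s=r_1$ and $s=r_2$. Since $m\leq\alpha r_1/4$, we can write $\Theta'=\tilde\Theta\,\CP(m\nu)$ with $\tilde\Theta$ translated compound Poisson. For $i\leq2m$, consider the successive approximations,
$$U^{r-i+N}\approx\tilde\Theta\,\CP(m\nu)\,U^{r_2-i+N}\approx\tilde\Theta\,\nu^i\,U^{r_2-i+N}=\tilde\Theta\check U^iU^{r_2+N}\approx\tilde\Theta\Theta''\check U^iU^N.$$
The first and last errors are bounded by Proposition~\ref{prop:reg}. Since $r_2-i+N\geq T/3$, Lemma~\ref{lem:smooth}(ii) gives $\|(\nu-1)U^{r_2-i+N}\|\leq C\sqrt h/T$. So the middle error is at most $C\,E|Z-i|\sqrt h/T$, where $Z\sim\Po(m)$. Average over $i$ and take $\Theta=\tilde\Theta\Theta''$.
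\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

It suffices to prove (\ref{eq:main}), assuming that $H(F_0^n)$ is finite. Let $h$ be the right side of (\ref{eq:Hbound}). For a large absolute constant $C_3$, put,
$$q=\max\Big\{\Big(\frac{C_3h^{3/2}\log n}{n}\Big)^{1/3},\;\sqrt{8p}\Big\},\qquad t=\lceil64h/q\rceil.$$
We will show that $\psi_n(F)\leq Cq^2$. We may assume that $n$ is large and that $q$ is below a small absolute constant, since otherwise there is nothing to prove. The definitions give,
\begin{equation}\label{eq:par1}
t/q\leq n,\qquad nq^2\geq C_3t\log n/65,\qquad nq/t\geq n^{1/3}/65,
\end{equation}
and,
\begin{equation}\label{eq:par2}
\frac{t\sqrt h}{n}+\Big(\frac{t\sqrt h\log n}{nq}\Big)^2+\sqrt{\frac{qh}{n}}+\frac1{nq}+e^{-nq^3/100}\leq Cq^2.
\end{equation}

\smallskip\noindent{\em Decomposition.}
Restrict $(1-p)F_0$ to a finite set, to obtain a measure $\sigma\leq F$ with $\|\sigma\|\geq1-q^2/4$. Since $t\sigma\leq nF_0$, Proposition~\ref{prop:core} applies. It gives a $(t,h)$-regular law $U_0$ with $(1-q)U_0\leq\sigma$. Thus,
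$$F=(1-q)U_0+qV_0,$$
for a distribution $V_0$. The measure $\sigma'=(\sigma-(1-q)U_0)/q$ satisfies $\sigma'\leq V_0$, $\|\sigma'\|\geq1-q/4$ and $t\sigma'\leq nF_0$. A second application of Proposition~\ref{prop:core} gives,
$$V_0=(1-q)U_1+qV_1,$$
with $U_1$ also $(t,h)$-regular. Put $s=\lfloor nq^2\rfloor$, $m_0=nq-s$ and $m_1=sq$.

\smallskip\noindent{\em First level.}
We have $F^n=\sum_j\Bin(n,q)(j)\,V_0^jU_0^{n-j}$. By Lemma~\ref{lem:bin}(i), a Poisson tail bound and (\ref{eq:par2}), this is within $Cq^2$ of,
$$\sum_{i\leq2m_0}\Po(m_0)(i)\,V_0^{s+i}U_0^{n-s-i}.$$
Apply Corollary~\ref{cor:rand} to $U_0$, with $r=n-s$, $N=0$ and $m=m_0$. Its hypotheses hold by (\ref{eq:par1}), and its bound is at most $Cq^2$ by (\ref{eq:par2}). Restoring the terms with $i>2m_0$, we obtain a translated compound Poisson law $\Theta_0$ with,
\begin{equation}\label{eq:lev0}
\|F^n-\Theta_0\,V_0^s\,\CP(m_0V_0\check U_0)\|\leq Cq^2.
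\end{equation}

\smallskip\noindent{\em Second level.}
It remains to approximate $V_0^s$. For this we use the smoothing provided by the last factor in (\ref{eq:lev0}). By (\ref{eq:contain}), that factor contains $V_0^M$, where $M=\lfloor m_0/2\rfloor$, and $V_0^M$ contains $U_1^N$, where $N=\lfloor M/2\rfloor$. Both statements hold up to $Cq^2$.

Expand $V_0^sV_0^M$ in powers of $U_1$ and $V_1$. By Lemma~\ref{lem:bin}(ii) and a Poisson tail bound,
$$\Big\|\Big(V_0^s-\sum_{i\leq2m_1}\Po(m_1)(i)\,V_1^iU_1^{s-i}\Big)V_0^M\Big\|\leq Csq/M+e^{-m_1/3}\leq Cq^2.$$
Apply Corollary~\ref{cor:rand} to $U_1$, with $r=s$, $m=m_1$ and the above $N$. Now $nq/6\leq T\leq n$, so its hypotheses hold by (\ref{eq:par1}) if $C_3$ is large. Its three error terms are at most constant multiples of the first three terms of (\ref{eq:par2}). Hence, for a translated compound Poisson law $\Theta_1$,
$$\big\|\big(V_0^s-\Theta_1\CP(m_1V_1\check U_1)\big)V_0^M\big\|\leq Cq^2.$$
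Together with (\ref{eq:lev0}), this shows that $F^n$ is within $Cq^2$ of the translated compound Poisson law,
$$\Theta_0\,\Theta_1\,\CP(m_0V_0\check U_0+m_1V_1\check U_1).$$
Since $q^2\leq8p+Ch(\log n/n)^{2/3}$, the theorem is proved.\qed

\section{The entropy threshold}\label{sec:lower}

This section proves Theorem~\ref{thm:2}. Let $m=\lceil Ln^{2/3}\rceil$, where the constant $L$ will be chosen at the end. The constants $C,c$ do not depend on $L$, and $n$ is large given $L$. Put,
$$\lambda=n/m,\qquad b=\lambda^{-1/2},\qquad\iota(z)=\sum_{i=1}^mz_i\,n^{8(i-1)},\quad z\in\ZZ^m.$$
Let $F$ be uniform on the $m$ points $n^{8(i-1)}$. Then $F^n$ is the law of $\iota(N^*)$, where $N^*$ is the vector of counts when $n$ balls are thrown uniformly into $m$ cells. Suppose that $\dtv(F^n,D)\leq\eta$ for an infinitely divisible $D$, where $\eta$ is a small absolute constant.

The contradiction comes from two competing requirements. To reproduce the fourth cumulants of the counts, most nonzero coordinates of the jumps of $D$ must equal $+1$. To preserve the total count, the coordinates of each jump must add up to zero. We repeatedly use the fact that deleting jumps of total intensity $\zeta$ changes a translated compound Poisson law by at most $\zeta$ in total variation.

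\smallskip\noindent{\em Step 1: Lifting to $\ZZ^m$.}
Since $D$ has an atom, it has no Gaussian part and its L\'evy measure is finite \cite[Theorem~27.4]{Sat99}. So $D=\delta_a\CP(\sigma)$, where $\sigma$ is a finite measure on $\RL\setminus\{0\}$.

Let $A$ be the support of $F^n$. Split off from $\sigma$ a part of mass $\zeta\leq1$ that is carried by the complement of $A-A$. Adding one such jump to a point of $A$ leads out of $A$. Considering the events that there are zero or one of these jumps gives $\eta\geq D(A^c)\geq\zeta e^{-\zeta}$. So $\sigma((A-A)^c)\leq e\eta$, and we delete these jumps. Every remaining jump is $\iota(y)$ for a unique $y\in\ZZ^m$ with $|y_i|\leq n$ and $\sum_iy_i=0$.

For $\theta=2\pi n^{-2-8(i-1)}$ and $\|z\|_\infty\leq n$,
$$\theta\,\iota(z)\equiv2\pi n^{-2}\big(z_i+O(n^{-7})\big)\pmod{2\pi}.$$
Hence the characteristic function of $D$ has modulus at least $1/2$ at $\theta$. This gives $\int(1-\cos\theta\iota(y))\,d\sigma\leq1$, so the jumps with $y_i\neq0$ have intensity at most $Cn^4$. Therefore $\|\sigma\|\leq n^5$. With probability at least $1-1/n$, the sum of the lifted jumps $y$ thus has sup-norm at most $n^7$.

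Since $D(A)\geq1/2$, it follows that $a=\iota(\tilde a)$ for some $\tilde a$ with $\|\tilde a\|_\infty\leq n^7+n$. The map $\iota$ is injective on $\{\|z\|_\infty<n^8/2\}$. So the sum $\tilde N$ of $\tilde a$ and the lifted jumps has a law within $5\eta$ of that of $N^*$.

Normalize by $Z=b(\tilde N-\lambda\mathbf 1)$ and $Z^*=b(N^*-\lambda\mathbf 1)$. From now on $\sigma$ denotes the jump intensity of $Z$. It has finite support, and,
\begin{equation}\label{eq:zero}
u\in b\ZZ^m\quad\mbox{and}\quad\sum_iu_i=0,\qquad\mbox{for $\sigma$-almost every }u.
\end{equation}

\smallskip\noindent{\em Step 2: Second moments.}
For $\xi\in\RL^m$ we have $\Var\langle\xi,Z^*\rangle\leq|\xi|^2$. Comparing characteristic functions gives $\int(1-\cos\langle\xi,u\rangle)\,d\sigma\leq C\eta$ whenever $|\xi|^2\leq\eta$. Since $1-\cos jx\leq j^2(1-\cos x)$ for integers $j$, the integral is at most $C(|\xi|^2+\eta)$ for every $\xi$.

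Let $\Sigma$ be positive semidefinite with trace $1$. Averaging over $\xi\sim N(0,\eta\Sigma)$ gives,
$$\int\min\{1,\eta\langle\Sigma u,u\rangle\}\,d\sigma\leq C\eta.$$
So for each $\Sigma$ there is a measure $0\leq\sigma'\leq\sigma$ with $\|\sigma-\sigma'\|\leq C\eta$ and $\int\langle\Sigma u,u\rangle\,d\sigma'\leq C$. The integral is bilinear in $(\Sigma,\sigma')$, and both range over compact convex sets. By the minimax theorem, one $\sigma'$ works for every $\Sigma$. [This device is familiar in robust statistics; see \cite{SCV18}.] Replacing $\sigma$ by $\sigma'$, we have,
\begin{equation}\label{eq:second}
\int\langle\xi,u\rangle^2\,d\sigma\leq C|\xi|^2,\qquad\xi\in\RL^m.
\end{equation}

\smallskip\noindent{\em Step 3: Fourth moments.}
Let primes denote independent copies. We can write $Z-Z'=\sum_j\varepsilon_ju^{j}$, where the $u^j$ form a Poisson process of intensity $2\sigma$ and the $\varepsilon_j$ are independent random signs. By (\ref{eq:second}),
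$$E\Big(|Z-Z'|^2-\sum_j|u^j|^2\Big)^2=8\iint\langle u,v\rangle^2\,\sigma(du)\,\sigma(dv)\leq Cm.$$
Resampling one ball changes $|Z^*-Z^{*\prime}|^2$ by $O(b)$ in $L^2$. So the Efron--Stein inequality gives $\Var(|Z^*-Z^{*\prime}|^2)\leq Cnb^2=Cm$.

It follows that the characteristic function of $\sum_j|u^j|^2$ has modulus at least $1-C\eta$ on $[0,\eta/\sqrt m]$. Take its logarithm and average over this interval, to get,
$$\int\min\{1,\eta^2|u|^4/m\}\,d\sigma\leq C\eta.$$
We delete the jumps with $\eta^2|u|^4>m$. The laws of $Z$ and $Z^*$ are still within $C\eta$, and we now fix $\eta$ so that this is at most $1/4$. Then, in addition to (\ref{eq:zero}) and (\ref{eq:second}),
\begin{equation}\label{eq:fourth}
\int|u|^4\,d\sigma\leq Cm.
\end{equation}

\smallskip\noindent{\em Step 4: Marginals.}
Let $\Xi(z)=\sum_i\mathrm{Re}(v_ie^{\ii\theta_iz_i})$, where $|v_i|=1$ and $0\leq\theta_i\leq2$. Then,
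$$|\Xi(z+u)-\Xi(z)|\leq|\langle\nabla\Xi(z),u\rangle|+2|u|^2,\qquad|\nabla\Xi|^2\leq4m.$$
The Poincar\'e inequality, (\ref{eq:second}) and (\ref{eq:fourth}) give $\Var\,\Xi(Z)\leq Cm$. The Efron--Stein inequality gives $\Var\,\Xi(Z^*)\leq Cm$. The two laws are within $1/4$ of each other, so by Chebyshev's inequality the two means differ by at most $C\sqrt m$. Optimizing over the $v_i$ and $\theta_i$,
\begin{equation}\label{eq:marg}
\sum_i\eta_i\leq C\sqrt m,\qquad\mbox{where}\quad\eta_i:=\sup_{0\leq\theta\leq2}\big|Ee^{\ii\theta Z_i}-Ee^{\ii\theta Z_i^*}\big|.
\end{equation}

For $|\theta|\leq2$, the continuous logarithms of these two characteristic functions are,
$$\Phi_i(\theta)=\ii\theta a_i+\int(e^{\ii\theta u_i}-1)\,d\sigma,\qquad
\Phi^*(\theta)=-\ii\theta/b+\lambda(e^{\ii\theta b}-1)+O(1/m),$$
for some real $a_i$, and $\mathrm{Re}\,\Phi^*\geq-3$. If $\eta_i\leq e^{-3}/2$, continuity therefore gives $|\Phi_i-\Phi^*|\leq C\eta_i$.

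Let $g(x)=\sum_{|j|\leq2}\hat g_je^{\ii jx}$ have coefficients bounded by an absolute constant, and suppose $g(0)=g'(0)=0$. In the combination $\sum_j\hat g_j(\Phi_i(j)-\Phi^*(j))$ the linear terms cancel, so,
\begin{equation}\label{eq:g}
\Big|\int g(u_i)\,d\sigma-\lambda g(b)\Big|\leq C(\eta_i+1/m).
\end{equation}
This also holds when $\eta_i>e^{-3}/2$, because $|g(x)|\leq Cx^2$ and so, by (\ref{eq:second}), the left side is bounded.

\smallskip\noindent{\em Step 5: The contradiction.}
Take $g_1(x)=1-\cos x$ and $g_2(x)=g_1(x)g_1(x-b)$. Then $\lambda g_1(b)\geq1/3$ and $g_2(b)=0$. By (\ref{eq:marg}) and (\ref{eq:g}),
\begin{equation}\label{eq:g12}
\sum_i\int g_1(u_i)\,d\sigma\geq\frac m3-C\sqrt m,\qquad\sum_i\int g_2(u_i)\,d\sigma\leq C\sqrt m.
\end{equation}
We claim that, for $x\in b\ZZ$,
\begin{equation}\label{eq:point}
g_1(x)\leq bx/2+C\lambda g_2(x)+Cbx^2.
\end{equation}
This is clear for $x=0$ and $x=b$. For the other $x$ with $|x|\leq1$, we have $g_1(x)+b|x|/2\leq x^2$ and $\lambda g_2(x)\geq cx^2$. If $|x|>1$, then $b|x|/2\leq bx^2$. In that case either $g_1(x-b)\geq b^2$, and so $g_1(x)\leq\lambda g_2(x)$, or else $g_1(x)\leq2g_1(x-b)+2g_1(b)\leq3bx^2$.

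Sum (\ref{eq:point}) over the coordinates of $u$ and integrate. The linear term vanishes by (\ref{eq:zero}). Then (\ref{eq:second}) and (\ref{eq:g12}) give,
$$\frac m3-C\sqrt m\leq C\lambda\sqrt m+Cbm.$$
But $\lambda\leq L^{-3/2}\sqrt m$, and $b\to0$. For a sufficiently large $L$ this is impossible for all large $n$, which proves Theorem~\ref{thm:2}.\qed

\section{Comparison with existing bounds}\label{sec:comp}

Table~\ref{tab:1} lists the orders of several total variation bounds for i.i.d.\ integer-valued summands.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
{\bf Bound}&{\bf Assumptions on $F$}&{\bf Order}\\
\hline
Barbour et al.\ \cite{BJKM}&$F(0)=1-p\geq1/2$&$p$\\
Presman \cite{Pre83}&two atoms&$n^{-2/3}$\\
\v Cekanavi\v cius--Jokubauskien\.e \cite{CJ26}&symmetric, $F(0)\geq c$, $m$ atoms&$m^2/n$\\
Theorem~\ref{thm:1}&$m$ atoms&$m\,n^{-2/3}(\log n)^{5/3}$\\
Corollary~\ref{cor:1}&values in $\{-k,\ldots,k\}$&$\log(nk)(\log n/n)^{2/3}$\\
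\hline
\end{tabular}
\caption{Orders of the error in (translated) compound Poisson approximation of $F^n$.}
\label{tab:1}
\end{table}

\subsection{Broad comparisons}

The bounds of \cite{BJKM} have explicit constants and allow summands with different laws, but they are designed for small $p$. The expansions of \cite{BC02} give faster rates than Theorem~\ref{thm:1} for a fixed, well-behaved $F$. They depend on moments and on the distance between $F$ and its unit shift, so they are not uniform over the laws on a given interval. Arak's theorem is uniform over all laws, but it controls only the probabilities of intervals.

Theorem~\ref{thm:1} controls all events, with no condition beyond the entropy bound. For instance, it gives the rate $n^{-2/3}(\log n)^{5/3}$ uniformly over all laws on $\{1,\ldots,n^{100}\}$, whatever their arithmetic structure. In exchange, the constant is not explicit, and the approximating law is not the accompanying law $\CP(nF)$.

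\subsection{Example. Power-law tails}

For symmetric $F$ with $F(0)\geq c$, the recent bound of \cite{CJ26} for the accompanying law has order $(1+d_n^2)/n$, where $d_n=\sum_{x\neq0}\min\{1,4nF(x)\}$. If $F(x)\asymp|x|^{-1-\gamma}$, this is $n^{(1-\gamma)/(1+\gamma)}$. It tends to zero only for $\gamma>1$, and is smaller than $n^{-2/3}$ only for $\gamma>5$. Corollary~\ref{cor:1}(ii) gives $n^{-2/3}(\log n)^{5/3}$ for every $\gamma>0$, and needs neither symmetry nor an atom at zero.

\subsection{Sharpness}

Theorem~\ref{thm:1} is sharp up to a factor $(\log n)^{5/3}$ at both ends of its range: for $H(F^n)=O(\log n)$ by \cite{Pre83}, and for $H(F^n)=n^{2/3+o(1)}$, where Theorem~\ref{thm:2} and Corollary~\ref{cor:2} leave the same factor in the location of the threshold. We have not determined the correct powers of the logarithm, nor the exact worst-case error for intermediate values of the entropy.

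\end{document}
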